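\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\np}{\textsf{NP}}
\newcommand{\LC}{\textsc{Label-Cover}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bool}{\{0,1\}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\lab}{lab}

\begin{document}
\title{A Short Proof of $2^{(\log N)^{1/4-o(1)}}$ Hardness\\ for Hypergraph Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Building on work of Khot and Saket and of Varma, Huang showed that coloring a
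  $2$-colorable $8$-uniform hypergraph on $N$ vertices with
  $2^{(\log N)^{1/10-o(1)}}$ colors is quasi-\np-hard. We give a short proof of
  this theorem. It also raises the exponent to $1/4-o(1)$ and works for every
  uniformity from $6$ on.

  The only outside results we use are the PCP theorem and parallel repetition.
  The algebraic outer verifiers of the earlier proofs are replaced by a counting
  argument. A branching program of small width reads random clauses and hashes
  their values into its state. If the formula is far from satisfiable, a
  cheating prover's list of states tends to grow by a constant factor per step,
  so it cannot stay short.
\end{abstract}

\section{Introduction}

A hypergraph is \emph{$r$-uniform} if each of its edges has $r$ vertices. A
vertex set containing no edge is \emph{independent}, and a \emph{$q$-coloring}
partitions the vertices into $q$ independent sets. One of these sets has
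\emph{fractional size} at least $1/q$, meaning that it contains at least a $1/q$
fraction of the vertices. So one can rule out colorings with few colors by
ruling out large independent sets. Throughout, $N$ is the number of vertices and
logarithms are to base $2$. A problem is \emph{quasi-\np-hard} if a
polynomial-time algorithm for it would give
$\np\subseteq\textsf{DTIME}(2^{(\log n)^{O(1)}})$.

A $2$-colorable graph is easy to $2$-color. For $r\ge3$, the known efficient
algorithms for $2$-colorable $r$-uniform hypergraphs use $N^{\Omega(1)}$ colors;
see for instance \cite{kns}. Hardness for any constant number of colors was
proved by Guruswami, H{\aa}stad and Sudan \cite{ghs} for $r=4$, and by Dinur,
Regev and Smyth \cite{drs} for $r=3$. Polylogarithmic bounds are now known in
both cases: see Saket \cite{saket} and Bhangale \cite{bhangale} for $r=4$, and
Bhangale, Krishna Priya and Rubin-Toles \cite{bkr} for $r=3$.

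Much larger bounds are known for higher uniformity. Using the low-degree long
code techniques of Dinur and Guruswami \cite{dg}, Guruswami, Harsha, H{\aa}stad,
Srinivasan and Varma \cite{ghhsv} proved quasi-\np-hardness for
$2^{2^{\Omega(\sqrt{\log\log N})}}$ colors and $r=8$. Khot and Saket \cite{ks}
reached $2^{(\log N)^{\Omega(1)}}$ colors for $r=12$, with the quadratic code
and a new outer verifier that is sound against low-rank matrices. Varma
\cite{varma} lowered the uniformity to $8$, with exponent $1/20-o(1)$. Huang
\cite{huang} simplified the outer verifier and obtained the exponent
$1/10-o(1)$. (An earlier version of that paper announced $1/4-o(1)$, which the
revision no longer claims.)

We prove the following theorem. Its case $r=8$ implies Huang's.

\begin{theorem}\label{thm:main}
  There is a constant $c>0$ such that, for every fixed $r\ge6$, it is
  quasi-\np-hard to color a $2$-colorable $r$-uniform hypergraph on $N$ vertices
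  with $2^{c(\log N)^{1/4}/(\log\log N)^2}$ colors.
\end{theorem}

As in \cite{huang}, the reduction is deterministic, and its soundness bounds the
size of every independent set.

\subsection{Proof Overview}

Our reduction ends in the same way as those of \cite{ks,varma,huang}. Each right
vertex of a \LC{} instance becomes a table indexed by quadratic forms in $D$
variables. Fourier analysis turns an independent set of fractional size
$2^{-O(k)}$ into labels that are bilinear forms of rank at most $k$. A table has
$2^{D^2}$ entries, so the final exponent depends on how small $D$ can be in
terms of $k$.

The difficulty is to build an instance that stays sound when such low-rank
labels are allowed. Huang does this in several stages. A Reed--Muller testing
theorem gives quadratic equations that cannot be satisfied ``in superposition''.
These are moved to a large field and composed with a point versus ruled surface
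test, whose analysis needs low-degree testing. After parallel repetition,
smoothness and a decomposition of symmetric matrices give the matrix labels. Of
these steps we keep only parallel repetition.

We take the $D$ variables to be indicator functions of events. On indicators of
disjoint events the bilinear form is diagonal, and its rank counts the nonzero
diagonal entries. A low-rank label therefore yields \emph{lists} of at most $k$
ordinary labels. These lists have odd size and are projected modulo $2$. We need
an instance that is sound against such lists and uses few events.

A right vertex of our instance is a branching program that reads $O(\log k)$
random clauses. The prover lists the states that the program may be in at each
step. Every listed state determines an assignment to the whole formula, and this
assignment violates the next clause with constant probability. When it does, the
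state needs more than one continuation, so the list grows. After $O(\log k)$
steps it has more than $k$ entries.

A program that remembered everything it read would have $k^{O(1)}$ states, with
an exponent depending on the gap in the PCP theorem. Our programs instead hash
their state into a set of size $O(k\log k)$ after every step, which loses few
entries of a list of size $k$. With $k^{1+o(1)}$ parallel repetitions we get
$D=k^{2+o(1)}$, and hence $\log N=k^{4+o(1)}$.

\paragraph{Sources of the ideas.}
The quadratic code and the use of rank are due to Khot and Saket \cite{ks}, and
the role of oddness in this setting was brought out by Huang \cite{huang}. The
test in Section~\ref{sec:coloring} and its analysis are Varma's \cite{varma},
which descend from \cite{dg,ghhsv}, with two queries removed. A comment in the
arXiv source of \cite{huang} credits Khot, Saket and Thiruvenkatachari with a
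$6$-uniform version of Huang's theorem. We have not seen that work, and claim no
priority for uniformity $6$.

Odd lists projected modulo $2$ go back to \cite{abss,hastad}. Soundness against
short lists is also the subject of the Baby PCP theorem of Barto and Kozik
\cite{bk}. Guruswami, Ren and Tang \cite{grt} give PCP-free rank gaps for a
single matrix of dimension $n^{O(\log k)}$, which is too large to be encoded
here. The part that is new, to our knowledge, is the hashing construction of
Section~\ref{sec:lists} and its use in place of the algebraic outer verifier.

\section{Preliminaries}

\subsection{Odd Images}

\begin{definition}
  Let $\rho:\Omega\to B$ be a map of finite sets. The \emph{odd image} of
  $\Gamma\subseteq\Omega$ is
  \[
    \rho_\oplus(\Gamma)=\{b\in B: |\Gamma\cap\rho^{-1}(b)|\text{ is odd}\}
    \subseteq\rho(\Gamma).
  \]
\end{definition}

Equivalently, for every $G:B\to\F$,
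\begin{equation}\label{eq:odd}
  \sum_{a\in\Gamma}G(\rho(a))=\sum_{b\in\rho_\oplus(\Gamma)}G(b).
\end{equation}
It follows that $|\rho_\oplus(\Gamma)|$ has the parity of $|\Gamma|$, and that
$(\rho'\circ\rho)_\oplus=\rho'_\oplus\circ\rho_\oplus$. We call a set \emph{odd}
if its size is odd.

\subsection{Label-Cover}

We start from the PCP theorem in the following form.

\begin{theorem}[\cite{as,almss}]\label{thm:pcp}
  There are a constant $\eta\in(0,1)$ and a polynomial-time reduction from
  \textsc{3-Sat} to formulas $\phi$ with exactly three distinct variables in
  each clause, with the following properties. If the input is satisfiable, then
  so is $\phi$. Otherwise every assignment violates at least an $\eta$ fraction
  of the clauses of $\phi$.
\end{theorem}

A \LC{} instance $\Psi$ consists of a distribution on the edges $(u,v)$ of a
bipartite graph with sides $U$ and $V$, a nonempty finite label set for each
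vertex, and for each edge a \emph{projection} from the labels of $v$ to the
labels of $u$. A labeling satisfies $(u,v)$ if the label of $v$ projects to the
label of $u$. The value $\Opt(\Psi)$ is the largest probability, over labelings,
that a random edge is satisfied.

In the repeated instance $\Psi^t$, vertices and labels are $t$-tuples, an edge
consists of $t$ independent edges of $\Psi$, and projections act coordinatewise.

\begin{theorem}[Rao \cite{rao}]\label{thm:rao}
  There is a constant $c_0>0$, independent of the label sets, such that
  $\Opt(\Psi)\le1-\varepsilon$ implies
  $\Opt(\Psi^t)\le(1-\varepsilon/2)^{c_0\varepsilon t}$.
\end{theorem}

\subsection{Fourier Analysis}

Let $Q$ be a finite vector space over $\F$ with dual $Q^*$. For $A:Q\to\bool$
and $\gamma\in Q^*$, put
$\widehat A(\gamma)=\E_{f\in Q}[A(f)(-1)^{\gamma(f)}]$. We use the standard
facts that $\widehat A(0)=\E[A]$, that $\sum_\gamma\widehat A(\gamma)^2\le1$,
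and that for every $d\in Q$,
\begin{equation}\label{eq:fourier}
  \E_{f\in Q}[A(f)A(f+d)]=\sum_{\gamma\in Q^*}\widehat A(\gamma)^2(-1)^{\gamma(d)}.
\end{equation}

\section{Label Cover with Odd Lists}\label{sec:lists}

Let $\phi$ be a formula with $m$ clauses given by Theorem~\ref{thm:pcp}, and
discard variables that occur in no clause. For a clause $C$, let $\var(C)$ be
its set of variables and $\sat(C)\subseteq\bool^{\var(C)}$ its seven satisfying
assignments. Fix an integer $k\ge2$ and set
\[
  s=\left\lceil\frac{2\log(2k)}{\eta}\right\rceil,\qquad
  W=\left\lceil\frac{8sk}{\eta}\right\rceil .
\]
A \emph{step} is a pair $(C,g)$, where $C$ is a clause and
$g:[W]\times\bool^{\var(C)}\to[W]$ is any function. A \emph{program} is a
sequence of steps. The instance $\Psi$ is defined as follows.

\begin{description}
  \item[Right vertices.] $V$ is the set of all programs
    $v=((C_1,g_1),\dots,(C_s,g_s))$ with $s$ steps. Let
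    $\Omega_v=\sat(C_1)\times\dots\times\sat(C_s)$. The coordinates of an
    element of $\Omega_v$ need not agree on shared variables. On input
    $a=(a_1,\dots,a_s)\in\Omega_v$, the program passes through the \emph{states}
    \[
      h_1(a)=1,\qquad h_{j+1}(a)=g_j(h_j(a),a_j).
    \]
    We write $P_j$ for the program formed by the first $j-1$ steps of $v$.

  \item[Left vertices and edges.] The neighbors of $v$ are the $4s$ pairs
    $u=(P_j,T)$, where $j\in[s]$ and $T$ is $\var(C_j)$ or a one-element subset
    of it. The set $U$ consists of all pairs that arise in this way. A random
    edge is a uniform $v\in V$ together with a uniform neighbor $u$. Let
    $B_u=[W]\times\bool^T$, and define
    \[
      \rho_{v,u}:\Omega_v\to B_u,\qquad \rho_{v,u}(a)=(h_j(a),a_j|_T).
    \]

  \item[Labels.] A label of $u$ is an odd subset of $B_u$ of size at most $k$.
    A label of $v$ is an odd set $\Gamma\subseteq\Omega_v$ such that
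    $|(\rho_{v,u})_\oplus(\Gamma)|\le k$ for every neighbor $u$. The projection
    on the edge $(u,v)$ is $(\rho_{v,u})_\oplus$.
\end{description}

Singletons are always labels, so the label sets are nonempty. The labels are
used only in the analysis, and the reduction never lists them.

\begin{theorem}\label{thm:lists}
  If every assignment violates at least an $\eta$ fraction of the clauses of
  $\phi$, then $\Opt(\Psi)\le1-\eta/(16s)$.
\end{theorem}

\begin{proof}
  Fix a labeling $\sigma$. Call $v$ \emph{consistent} if all of its $4s$ edges
  are satisfied. It suffices to show that a uniform $v$ is inconsistent with
  probability at least $\eta/4$.

  For every $v$, consistent or not, define
  \[
    R_j=\sigma(P_j,\var(C_j)),\qquad S_1=\{1\},\qquad S_{j+1}=(g_j)_\oplus(R_j).
  \]
  These sets are odd, hence nonempty, and have size at most $k$. For $y\in[W]$,
  define an assignment $\tau_{j,y}$ to all variables $x$ of $\phi$ by
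  \[
    \tau_{j,y}(x)=1\iff(y,1)\in\sigma(P_j,\{x\}).
  \]
  Let $\theta_j$ be the fraction of $y\in S_j$ for which $\tau_{j,y}$ violates
  $C_j$. Let $\lambda_j=1-|S_{j+1}|/|R_j|\in[0,1]$ be the fraction of $R_j$ lost
  in hashing.

  \begin{claim}\label{cl:mean}
    For uniform $v$, we have $\E[\theta_j]\ge\eta$ and $\E[\lambda_j]\le k/W$.
  \end{claim}
  \begin{proof}
    The set $S_j$ and the assignments $\tau_{j,y}$ are determined by $P_j$.
    Given $P_j$, the clause $C_j$ is uniform, so each $\tau_{j,y}$ violates it
    with probability at least $\eta$. This gives the first bound.

    The set $R_j$ is determined by $P_j$ and $C_j$. Given these, $g_j$ is a
    uniform function, so each element of $R_j$ collides with another one with
    probability at most $k/W$. The elements that collide with no other give
    distinct elements of $S_{j+1}$. This gives the second bound.
  \end{proof}

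  \begin{claim}\label{cl:grow}
    If $v$ is consistent, then $|R_j|\ge(1+\theta_j)|S_j|$ for every $j\in[s]$.
  \end{claim}
  \begin{proof}
    Let $\Gamma=\sigma(v)$. By consistency, $R_j$ is the odd image of $\Gamma$
    under $a\mapsto(h_j(a),a_j)$. In particular
    $R_j\subseteq[W]\times\sat(C_j)$. We also have $S_j=(h_j)_\oplus(\Gamma)$.
    For $j=1$ this holds because $\Gamma$ is odd, and for $j>1$ it follows by
    composing the odd image $R_{j-1}$ with $g_{j-1}$. Hence $S_j$ is the odd
    image of $R_j$ under $(y,z)\mapsto y$. Likewise, for $x\in\var(C_j)$,
    consistency shows that $\sigma(P_j,\{x\})$ is the odd image of $R_j$ under
    $(y,z)\mapsto(y,z(x))$.

    Fix $y\in S_j$ and let $Z_y=\{z:(y,z)\in R_j\}\subseteq\sat(C_j)$. This set
    is odd, so it is nonempty. If $Z_y=\{z\}$, then $\tau_{j,y}(x)=z(x)$ for all
    $x\in\var(C_j)$, and so $\tau_{j,y}$ satisfies $C_j$. Thus $|Z_y|\ge2$
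    whenever $\tau_{j,y}$ violates $C_j$. Summing $|Z_y|$ over $y\in S_j$ proves
    the claim.
  \end{proof}

  Since $1+\theta\ge2^\theta$ on $[0,1]$, Claim~\ref{cl:grow} shows that every
  consistent $v$ satisfies
  \begin{equation}\label{eq:growth}
    k\ \ge\ |S_{s+1}|\ \ge\ \prod_{j=1}^s(1+\theta_j)(1-\lambda_j)
    \ \ge\ 2^{\sum_j\theta_j}\Bigl(1-\sum_j\lambda_j\Bigr).
  \end{equation}
  By Claim~\ref{cl:mean}, the sum $\sum_j\theta_j$ has mean at least $\eta s$.
  It never exceeds $s$, so it is at least $\eta s/2\ge\log(2k)$ with probability
  at least $\eta/2$. By Markov's inequality, $\sum_j\lambda_j\ge1/2$ with
  probability at most $2sk/W\le\eta/4$. So with probability at least $\eta/4$,
  the right side of \eqref{eq:growth} is larger than $k$, and then $v$ is
  inconsistent.
\end{proof}

\section{From Low Rank to Short Lists}

Put $\varepsilon=\eta/(16s)$ and $t=\lceil2(k+1)/(c_0\varepsilon^2)\rceil$. When
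the \textsc{3-Sat} input is unsatisfiable, Theorems~\ref{thm:lists}
and~\ref{thm:rao} give
\begin{equation}\label{eq:opt}
  \Opt(\Psi^t)\le2^{-k-1}.
\end{equation}
We write $\bu=(u_1,\dots,u_t)$ and $\bv=(v_1,\dots,v_t)$ for vertices of
$\Psi^t$, and $a=(a^1,\dots,a^t)$ for elements of
$\Omega_\bv=\Omega_{v_1}\times\dots\times\Omega_{v_t}$.

\begin{definition}
  Let $L_\bv$ be the $\F$-span of the functions
  $a\mapsto G(\rho_{v_i,u}(a^i))$ on $\Omega_\bv$, where $i\in[t]$, $u$ is a
  neighbor of $v_i$, and $G:B_u\to\F$. Let $Q_\bv$ be the span of the pointwise
  products $xy$ with $x,y\in L_\bv$. The \emph{rank} of $\gamma\in Q_\bv^*$ is
  the rank of the bilinear form $(x,y)\mapsto\gamma(xy)$ on $L_\bv$.
\end{definition}

Note that $1\in L_\bv\subseteq Q_\bv$. The space $L_\bv$ is spanned by the
indicators of the events $(h_j(a^i),a^i_j)=b$, over all $i\in[t]$, $j\in[s]$ and
the $8W$ values of $b$. We list these indicators as $e_1,\dots,e_D$, where
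\[
  D=8Wst.
\]

Every $\gamma\in Q_\bv^*$ extends to a linear functional on all functions
$\Omega_\bv\to\F$. So we can fix a set $\Gamma\subseteq\Omega_\bv$ with
$\gamma(f)=\sum_{a\in\Gamma}f(a)$ for all $f\in Q_\bv$. Let $\Gamma_i$ be the
odd image of $\Gamma$ under $a\mapsto a^i$. For a neighbor $\bu$ of $\bv$,
define
\[
  \lab(\gamma)=(\Gamma_1,\dots,\Gamma_t),\qquad
  \gamma|_\bu=\bigl((\rho_{v_i,u_i})_\oplus(\Gamma_i)\bigr)_{i\in[t]}.
\]
The size of every set in these two tuples has parity $\gamma(1)$.

\begin{lemma}\label{lem:rank}
  If $\gamma(1)=1$ and $\rank(\gamma)\le k$, then $\lab(\gamma)$ is a label of
  $\bv$ in $\Psi^t$. Its projection to a neighbor $\bu$ is $\gamma|_\bu$.
\end{lemma}
\begin{proof}
  Each $\Gamma_i$ is odd. Fix $i$ and a neighbor $u$ of $v_i$, and let
  $S=(\rho_{v_i,u})_\oplus(\Gamma_i)$. For $b\in S$, let $x_b\in L_\bv$ be the
  indicator of $\rho_{v_i,u}(a^i)=b$. Then $\gamma(x_bx_b)=\gamma(x_b)=1$ by
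  \eqref{eq:odd}, while $x_bx_{b'}=0$ for $b\ne b'$. So
  $(\gamma(x_bx_{b'}))_{b,b'\in S}$ is an identity matrix, and
  $|S|\le\rank(\gamma)\le k$. The second statement holds by definition.
\end{proof}

For a tuple $F=(F_1,\dots,F_t)$ of functions $F_i:B_{u_i}\to\F$ and a neighbor
$\bv$ of $\bu$, define $F^\bv\in L_\bv$ by
$F^\bv(a)=\sum_{i}F_i(\rho_{v_i,u_i}(a^i))$.

\begin{lemma}\label{lem:agree}
  Let $\bv,\bw$ be neighbors of $\bu$, let $\delta\in Q_\bv^*$ and
  $\gamma\in Q_\bw^*$, and let $F$ be uniform. Then
  $\E_F[(-1)^{\delta(F^\bv)+\gamma(F^\bw)}]$ is $1$ if $\delta|_\bu=\gamma|_\bu$,
  and is $0$ otherwise. In the first case, $\delta(1)=\gamma(1)$.
\end{lemma}
\begin{proof}
  By \eqref{eq:odd}, the exponent is the sum of the independent uniform bits
  $F_i(b)$, over all $i$ and all $b$ in the symmetric difference of the $i$-th
  sets of $\delta|_\bu$ and $\gamma|_\bu$. The last statement follows by
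  comparing the parities of these sets.
\end{proof}

\section{Hypergraph Coloring Hardness}\label{sec:coloring}

\begin{theorem}\label{thm:reduction}
  Fix $r\ge6$. There is a deterministic reduction that maps a \textsc{3-Sat}
  instance of sufficiently large size $n$ to an $r$-uniform hypergraph $H$ on
  $N$ vertices, with the following properties, where $k=\lceil\log n\rceil$.
  \begin{itemize}
    \item $\log N=\Theta(k^4\log^8k)$, and the running time is $N^{O(1)}$.
    \item If the instance is satisfiable, then $H$ is $2$-colorable.
    \item If it is unsatisfiable, then every independent set of $H$ has
      fractional size at most $2^{-k/6}$.
  \end{itemize}
\end{theorem}

The running time is quasi-polynomial in $n$, and
$k=\Theta((\log N)^{1/4}/(\log\log N)^2)$. In the unsatisfiable case $H$ needs
at least $2^{k/6}$ colors. So Theorem~\ref{thm:reduction} implies
Theorem~\ref{thm:main}.

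The vertices of $H$ are the pairs $(\bv,M)$ with $\bv\in V^t$ and
$M\in\F^{D\times D}$. Such a vertex \emph{represents} the pair $(\bv,f_M)$,
where $f_M=\sum_{p,q}M_{pq}e_pe_q\in Q_\bv$. The map $M\mapsto f_M$ is linear
and onto $Q_\bv$. The edges come from the following test.

\begin{enumerate}
  \item Sample an edge $(\bu,\bv)$ of $\Psi^t$. Sample $\bw$ independently from
    the conditional distribution of $\bv$ given $\bu$.
  \item Sample $F$ as in Lemma~\ref{lem:agree}, together with $f_0\in Q_\bw$,
    $f_1,f_2\in Q_\bv$ and $x,y,z\in L_\bv$, all uniformly and independently.
  \item Query the six pairs
    \[
      \begin{array}{ll}
        (\bw,f_0), & (\bw,\ f_0+F^\bw+1),\\[2pt]
        (\bv,f_1), & (\bv,\ f_1+F^\bv+xy),\\[2pt]
        (\bv,f_2), & (\bv,\ f_2+F^\bv+(x+1)z).
      \end{array}
    \]
\end{enumerate}
A set of $r$ distinct vertices is an edge of $H$ if, for some outcome of the
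test, each of the six queries is represented by a member of the set.

We have $m=n^{O(1)}$, $s=\Theta(\log k)$, $W=\Theta(k\log k)$ and
$t=\Theta(k\log^2k)$. Hence $D=\Theta(k^2\log^4k)$. There are $mW^{8W}$ steps,
so
\[
  \log N=st(\log m+8W\log W)+D^2=\Theta(k^4\log^8k).
\]
The test has $N^{O(1)}$ outcomes, and each function on $\Omega_\bv$ is a table
of $7^{st}\le N$ bits. So $H$ can be built in time $N^{O(1)}$.

\subsection{Completeness}

Let $\tau$ satisfy $\phi$. Restricting $\tau$ to each clause of $\bv$ gives a
point $a_\bv\in\Omega_\bv$. Color the vertex $(\bv,M)$ with $f_M(a_\bv)$.

Consider an outcome of the test. If $u_i=(P_j,T)$, then $\rho_{v_i,u_i}(a_\bv^i)$
consists of the state that $P_j$ reaches on $\tau$ and the restriction
$\tau|_T$. This depends only on $u_i$ and $\tau$, so
$F^\bv(a_\bv)=F^\bw(a_\bw)$. If the common value is $0$, the two queries in the
first row get different colors. If it is $1$, the same happens in the second row
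when $x(a_\bv)=0$, and in the third row when $x(a_\bv)=1$. Hence no edge is
monochromatic.

\subsection{Soundness}

Suppose that the input is unsatisfiable. Since $N\ge2^{D^2}$, sets of fewer than
$r$ vertices have fractional size below $2^{-k/6}$ for large $n$. The following
lemma therefore completes the proof.

\begin{lemma}
  If $I$ is an independent set with at least $r$ vertices and fractional size
  $\mu$, then $\mu^6\le2^{-k}$.
\end{lemma}
\begin{proof}
  Define $A_\bv:Q_\bv\to\bool$ by $A_\bv(f)=1$ if and only if some member of $I$
  represents $(\bv,f)$. All pairs $(\bv,f)$ with the same $\bv$ have equally
  many representatives, and $\bv$ is uniform in the test. Hence
  $\E_\bv[\widehat A_\bv(0)]\ge\mu$.

  The six queried values of these functions are never all $1$. Otherwise we
  could choose representatives in $I$ and extend them to an edge inside $I$. So
  the expected product of the six values is $0$. Apply \eqref{eq:fourier} to
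  $f_0$, $f_1$ and $f_2$, and Lemma~\ref{lem:agree} to $F$. This gives
  \begin{equation}\label{eq:main}
    0=\E_{\bu,\bv,\bw}
    \sum_{\substack{\alpha,\beta\in Q_\bv^*,\ \gamma\in Q_\bw^*\\
                    (\alpha+\beta)|_\bu=\gamma|_\bu}}
    (-1)^{\gamma(1)}\,\widehat A_\bv(\alpha)^2\widehat A_\bv(\beta)^2
    \widehat A_\bw(\gamma)^2\,p(\alpha,\beta),
  \end{equation}
  where
  \begin{align*}
    p(\alpha,\beta)&=\E_{x,y,z}\bigl[(-1)^{\alpha(xy)+\beta((x+1)z)}\bigr]\\
    &=\Pr_x\bigl[\alpha(xy)=\beta((x+1)y)=0\text{ for all }y\in L_\bv\bigr].
  \end{align*}
  Any $x$ in the last event satisfies $(\alpha+\beta)(xy)=\beta(y)$ for all
  $y\in L_\bv$. This is a system of linear equations in $x$ whose coefficient
  matrix has rank $\rank(\alpha+\beta)$. Therefore
  \begin{equation}\label{eq:p}
    0\le p(\alpha,\beta)\le2^{-\rank(\alpha+\beta)}.
  \end{equation}
  We split the terms of \eqref{eq:main} into three groups.

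  \medskip\noindent\emph{Terms with $\gamma(1)=0$.}
  These are nonnegative. Given $\bu$, the vertices $\bv$ and $\bw$ are
  independent and identically distributed. By Jensen's inequality, the term
  $\alpha=\beta=0$, $\gamma=0$ alone contributes
  \[
    \E_\bu\Bigl[\E_{\bv|\bu}\bigl[\widehat A_\bv(0)^4\bigr]\,
      \E_{\bw|\bu}\bigl[\widehat A_\bw(0)^2\bigr]\Bigr]
    \ge\E_\bu\Bigl[\Bigl(\E_{\bv|\bu}\bigl[\widehat A_\bv(0)\bigr]\Bigr)^6\Bigr]
    \ge\mu^6.
  \]

  \noindent\emph{Terms with $\gamma(1)=1$ and $\rank(\alpha+\beta)>k$.}
  The squared Fourier coefficients of each function sum to at most $1$. By
  \eqref{eq:p}, these terms contribute at most $2^{-k-1}$ in absolute value.

  \medskip\noindent\emph{Terms with $\gamma(1)=1$ and $\rank(\alpha+\beta)\le k$.}
  Label the vertices of $\Psi^t$ independently at random as follows. For a right
  vertex $\bv$, pick $(\alpha,\beta)$ with probability
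  $\widehat A_\bv(\alpha)^2\widehat A_\bv(\beta)^2$ and use $\lab(\alpha+\beta)$.
  For a left vertex $\bu$, pick $\bw$ as in the test, pick $\gamma$ with
  probability $\widehat A_\bw(\gamma)^2$, and use $\gamma|_\bu$. With the
  remaining probability, or if the result is not a label, use an arbitrary
  label.

  For a term in this group, Lemma~\ref{lem:agree} gives $(\alpha+\beta)(1)=1$.
  By Lemma~\ref{lem:rank}, $\lab(\alpha+\beta)$ is then a label of $\bv$, and it
  projects to $(\alpha+\beta)|_\bu=\gamma|_\bu$. So the edge $(\bu,\bv)$ is
  satisfied when these functionals are picked. As $p\le1$, the absolute value of
  the group's contribution is at most the expected value of the random labeling.
  By \eqref{eq:opt}, this is at most $2^{-k-1}$.

  \medskip
  Substituting the three bounds into \eqref{eq:main} gives
  $0\ge\mu^6-2^{-k-1}-2^{-k-1}$.
\end{proof}

\end{document}
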